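\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Refresh}{\textsc{Refresh}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\due}{due}

\title{Ordering on Credit: A $(2+\sqrt3)$-Competitive Algorithm for Online Joint Replenishment with Holding and Backlog Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Joint Replenishment Problem (JRP), requests for items appear over time, each with a soft deadline. A service has a joint cost and a cost for each item it contains. A request served early pays a holding cost, and a request served late pays a backlog cost. Moseley, Niaparast and Ravi gave a $30$-competitive algorithm for uniform linear costs. Later work allowed each request its own monotone cost functions and lowered the ratio to $5$.

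We give a deterministic algorithm with ratio $2+\sqrt3<3.733$ for request-dependent costs. A randomized variant has ratio $2+\sqrt2<3.415$. Without holding costs, the randomized ratio drops to $(3+\sqrt5)/2<2.619$, which no deterministic algorithm can achieve. We also raise the deterministic lower bound for request-dependent costs from $2.754$ to $2.85$, and from $2$ to $1+\sqrt2$ for a single item. The algorithms are greedy and are analyzed by direct comparison with an optimal schedule.
\end{abstract}

\section{Introduction}

The JRP asks how a retailer should group its orders when different items share a fixed ordering cost.

\paragraph{Offline JRP.} In the classical problem all demand is known at the outset. The \emph{make-to-stock} version serves demand early and charges for holding it. The \emph{make-to-order} version serves demand late and charges for the backlog.

\paragraph{Online JRP with holding and backlog.} Moseley, Niaparast and Ravi~\cite{MNR} proposed an online model that permits both. We study it with request-dependent cost functions, as in~\cite{AL,SSU}.

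\begin{problem}[Online JRP]\label{prob}
We are given a joint cost $K>0$ and a cost $c(v)\ge0$ for each item $v$. A \emph{service} that orders a set $U$ of items costs $K+\sum_{v\in U}c(v)$. It may satisfy any requests for these items that have already arrived.

There are finitely many requests, and all must be satisfied. A request $\rho$ is revealed at its arrival time $a_\rho\ge 0$, together with its item $v_\rho$, its deadline $d_\rho\ge a_\rho$, and two functions. The holding cost $h_\rho$ is finite and nonincreasing on $[a_\rho,\infty)$, and is zero from $d_\rho$ on. The backlog cost $b_\rho$ is zero up to $d_\rho$, and is continuous, nondecreasing and unbounded. Satisfying $\rho$ at time $t\ge a_\rho$ costs $h_\rho(t)+b_\rho(t)$. The objective is the total cost of services and requests.
\end{problem}

The linear model of~\cite{MNR} is the case $h_\rho(t)=h\cdot(d_\rho-t)^+$ and $b_\rho(t)=b\cdot(t-d_\rho)^+$, where $y^+=\max(y,0)$. An algorithm is \emph{$R$-competitive} if its (expected) cost $\ALG$ is at most $R\cdot\OPT$ on every instance. For randomized algorithms the instance is fixed in advance, that is, the adversary is oblivious.

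\subsection{Solution Approaches and Our Contribution}

The main theorem of~\cite{MNR} is a ratio of $30$, proved by dual fitting. Azar and Lewkowicz~\cite{AL} obtained $16$ for request-dependent costs. Shmoys, Suriyanarayana and Umboh~\cite{SSU} obtained $5$ for such costs with a primal-dual algorithm. To our knowledge, $5$ is the best previous ratio, even for uniform linear costs. Our main result improves on it.

\begin{theorem}\label{thm:det}
Online JRP with holding and backlog costs has a deterministic $(2+\sqrt3)$-competitive algorithm.
\end{theorem}

One coin flip per service gives a further improvement.

\begin{theorem}\label{thm:rand}
Online JRP with holding and backlog costs has a randomized $(2+\sqrt2)$-competitive algorithm. For instances without holding costs, there is a randomized $\frac{3+\sqrt5}{2}$-competitive algorithm.
\end{theorem}

These algorithms run in polynomial time when the cost functions are piecewise linear. The second part of Theorem~\ref{thm:rand} covers make-to-order JRP. There the best previous ratio we know of is $3$~\cite{BKLMS}, and no deterministic algorithm beats $2.754$~\cite{BBCJNS}.

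The authors of~\cite{MNR} observed that all known lower bounds come from the case without holding costs. In Appendix~\ref{app:lower} we prove stronger bounds using holding costs. The constructions need request-dependent functions, so they do not apply to the uniform linear model.

\begin{theorem}\label{thm:lower}
No deterministic algorithm for Problem~\ref{prob} has ratio below $2.85$. For a single item, none has ratio below $1+\sqrt2$.
\end{theorem}

Several ingredients of our algorithm come from earlier work. We trigger a service when the surplus backlog reaches $K$, and we give each item its own holding budget, as in~\cite{MNR}. We look ahead to choose additional items, as in~\cite{BKLMS,BBCJNS}. We rank early requests by the time at which their backlog cost would reach their present holding cost, as in~\cite{AL,SSU}. A holding budget smaller than the ordering cost appears in the single-item algorithm of~\cite{SSU}. Like~\cite{AL}, we argue directly about the service times of an optimal schedule.

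What is new is the way these ingredients are combined and paid for. Every request is served by one operation, a \emph{refresh} of its item, which may be repeated within a service. Additional items and additional early requests therefore draw on a single budget. The first refresh that does not fit in the budget sets an \emph{alarm}, which triggers the next service even if there is no surplus backlog. The money spent from the budget is then recovered in one of two ways. If the optimum makes no service for long enough, the additional refreshes pay for themselves. Otherwise we charge them to a joint cost of the optimum or to surplus backlog.

\begin{remark}\label{rem:discrete}
Our upper bounds also hold in discrete time with a finite horizon and arbitrary monotone costs, including hard deadlines. Ignore a request while its holding cost is infinite. Replace infinite backlog values, including those beyond the horizon, by finite values that exceed $K+c(v_\rho)$, preserve monotonicity and tend to infinity. Interpolate $b_\rho$ linearly and put $h_\rho(t)=h_\rho(\lfloor t\rfloor)$. This does not increase $\OPT$, and our algorithms never let $b_\rho$ exceed $K+c(v_\rho)$. Nothing arrives between consecutive integers, so the services in $[k,k+1)$ can be computed and executed at time $k$ at no greater cost.
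\end{remark}

\subsection{Related Work}

\paragraph{Offline Approximation Ratios.} The offline problem is strongly NP-hard~\cite{AJR}. Levi, Roundy and Shmoys~\cite{LRS} gave a primal-dual $2$-approximation, and Bienkowski et al.~\cite{BBCJNS} reached $1.791$.

\paragraph{Online Competitive Ratios.} With one item and no holding costs, the problem is TCP acknowledgment. Its optimal ratio is $2$ for deterministic algorithms~\cite{DGS} and $\mathrm e/(\mathrm e-1)$ for randomized ones~\cite{KKR}. With many items, hard deadlines and no holding costs, the optimal deterministic ratio is $2$~\cite{BBCJNS}. For trees of depth $D$, of which JRP is the case $D=2$, Ahmadian et al.~\cite{ACKPZ} achieve $2D$ with backlog costs only. Azar and Iluz~\cite{AI} allow costs that rise and fall repeatedly. Their lower bound of $4$ concerns that larger class of functions.

\section{Warm Up: Single-Item Case}\label{sec:single}

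This section defines the refresh operation and bounds its cost. The lemmas hold for each item of a general instance, and Section~\ref{sec:multi} uses them in that form.

\subsection{Algorithm}

A request is \emph{active} if it has arrived and the algorithm has not satisfied it. Requests arriving at time $t$ are revealed before any service at $t$. Let $A_v$ be the current set of active requests for $v$. For a set $X$ of requests, write $h_X=\sum_{\rho\in X}h_\rho$ and $b_X=\sum_{\rho\in X}b_\rho$. We put $h_\rho(t)=\infty$ for $-\infty\le t<a_\rho$.

Following~\cite{AL}, the \emph{virtual deadline} of $\rho$ at a time $t\ge a_\rho$ is
\[
D_\rho(t)=\min\{\tau\ge d_\rho: b_\rho(\tau)\ge h_\rho(t)\}.
\]
It is nonincreasing in $t$, and it equals $d_\rho$ when $t\ge d_\rho$. By continuity of $b_\rho$,
\begin{equation}\label{eq:virtual}
b_\rho(\tau)\le h_\rho(t)\ \text{ if }\tau\le D_\rho(t),\qquad
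b_\rho(\tau)\ge h_\rho(t)\ \text{ if }\tau\ge D_\rho(t).
\end{equation}

Fix a parameter $\theta\in[0,1]$. Each item has an \emph{expiry time} $e(v)$, initially $\infty$. A call to Algorithm~\ref{alg:refresh} at time $t$ is \emph{legal} if its \emph{target} $\tau$ is finite and $t\le\tau\le e(v)$.

\begin{algorithm}[ht]
\caption{$\Refresh(v,\tau)$, executed within a service at time $t$}\label{alg:refresh}
\begin{itemize}[leftmargin=*]
\item \textbf{Core Phase.} Order $v$, unless this service already does. Satisfy every $\rho\in A_v$ with $D_\rho(t)\le\tau$. These requests form the \emph{core}.
\item \textbf{Reserve Phase.} Sort the remaining requests of $A_v$ by nondecreasing $D_\rho(t)$. Satisfy the longest prefix whose total holding cost at $t$ is at most $\theta c(v)$. These requests form the \emph{reserve}.
\item \textbf{Expiry.} If a request remains, call the first one $\rho^*$ the \emph{blocker} and set $e(v)=D_{\rho^*}(t)$. Otherwise set $e(v)=\infty$.
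\end{itemize}
\end{algorithm}

The core contains every request of $A_v$ with $d_\rho\le t$. In particular, the reserve pays no backlog cost.

For a single item, merge $K$ into $c(v)$. The algorithm then calls $\Refresh(v,t)$ whenever $b_{A_v}(t)=c(v)$ or $t=e(v)$.

\subsection{Analysis}

Fix an arbitrary offline schedule, and write $\OPT$ for both the schedule and its cost. If $\OPT$ does not order $v_\rho$ in $(u,\tau]$, it satisfies $\rho$ either by time $u$ or after time $\tau$. It then pays at least
\begin{equation}\label{eq:gap}
\min\{h_\rho(u),\,b_\rho(\tau)\}
\end{equation}
for $\rho$.

We use the following notation whenever we consider a refresh $x$ of an item $v$.
\begin{itemize}[itemsep=0pt]
\item Its time is $t$, its target is $\tau$, and $c=c(v)$.
\item Its core is $G$. We put $\beta=b_G(t)$ and $B=b_G(\tau)$. Thus $\beta$ is the whole backlog cost of $A_v$ just before $x$.
\item The \emph{previous} refresh of $v$ took place at time $\ell$, had reserve $H$, and set the expiry time to $e$. We put $p=h_H(\ell)\le\theta c$. If $x$ is the first refresh of $v$, then $\ell=-\infty$, $H=\emptyset$ and $e=\infty$.
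\end{itemize}
We charge $x$ for its item, its core and the previous reserve:
\[
\cost(x)=c+p+\beta+h_G(t).
\]
Let $\val(x)$ be the item cost that $\OPT$ pays for $v$ during $(\ell,t]$, plus the holding and backlog cost that it pays for $H\cup G$. Given a desired ratio $R\ge1$, put
\[
\gain(x)=R\val(x)-\cost(x).
\]

\begin{lemma}\label{lem:account}
Suppose an algorithm satisfies all requests through refreshes and makes $N$ services, while $\OPT$ makes $N^*$. Then
\[
R\cdot\OPT-\ALG\ \ge\ RKN^*-KN+\sum_x\gain(x).
\]
\end{lemma}

\begin{proof}
The values $\val(x)$ count disjoint parts of the cost of $\OPT$, and none counts a joint cost. The amounts $\cost(x)$ cover all costs of the algorithm except the joint costs and the last reserve of each item.

Suppose the last reserve of $v$ is satisfied at time $t$. If $\OPT$ orders $v$ after $t$, it pays $c(v)\ge\theta c(v)$ for doing so. Otherwise it satisfies the requests of this reserve by time $t$, and pays at least as much holding cost for them as the algorithm. Neither payment is counted in any $\val(x)$.
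\end{proof}

\begin{lemma}[Value of a refresh]\label{lem:local}
Every legal refresh $x$ satisfies the following.
\begin{enumerate}[label=\upshape(\Roman*),itemsep=0pt]
\item $\val(x)\ge\min(c,\beta)$.
\item If $\OPT$ does not order $v$ in $(\ell,\tau]$, then $\val(x)\ge B$. If in addition $\tau=e$, then $\val(x)\ge p+B>\theta c$.
\item If $\ell\le u\le t$ and $\OPT$ orders $v$ in $(\ell,u]$ but not in $(u,\tau]$, then
\[
\val(x)\ge c+\sum_{\rho\in G}\min\{h_\rho(u),b_\rho(\tau)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A request $\rho\in G$ either arrived after $\ell$ or was left active by the previous refresh. In the first case $h_\rho(\ell)=\infty$, and in the second $D_\rho(\ell)\ge e\ge\tau$. In both cases
\[
h_\rho(\ell)\ge b_\rho(\tau)\ge b_\rho(t).
\]
If $\OPT$ orders $v$ in $(\ell,t]$, then $\val(x)\ge c$. Otherwise \eqref{eq:gap}, applied to $(\ell,t]$, gives $\val(x)\ge\beta$. This proves (I).

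Under the hypothesis of (II), applying \eqref{eq:gap} to $(\ell,\tau]$ shows that $\OPT$ pays at least $B$ for $G$. Suppose also that $\tau=e$. Every $\rho\in H$ has $D_\rho(\ell)\le e$, so $\OPT$ pays at least $p$ for $H$, by \eqref{eq:virtual} and \eqref{eq:gap}. The blocker $\rho^*$ of the previous refresh lies in $G$, because $D_{\rho^*}(t)\le D_{\rho^*}(\ell)=\tau$. It did not fit in the reserve, so
\[
p+B\ge p+b_{\rho^*}(e)=p+h_{\rho^*}(\ell)>\theta c.
\]
Part (III) is \eqref{eq:gap} applied to $(u,\tau]$, together with the cost of the order in $(\ell,u]$.
\end{proof}

\begin{lemma}\label{lem:ontime}
Let $x$ be a legal refresh with $\tau=t$, and suppose that $\beta\ge c$ or $t=e$. Assume $R\ge2+\theta$. If $t=e$, assume also that $\theta>0$ and $R\ge1+1/\theta$. Then $\gain(x)\ge-(\beta-c)^+$.
\end{lemma}

\begin{proof}
Every $\rho\in G$ has $d_\rho\le D_\rho(t)\le t$, so $\cost(x)=c+p+\beta$. If $\val(x)\ge c$, the claim follows from $\cost(x)\le(2+\theta)c+(\beta-c)^+$.

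Otherwise $\OPT$ does not order $v$ in $(\ell,t]$, and Lemma~\ref{lem:local}(I) gives $\beta<c$. Hence $t=e$, and Lemma~\ref{lem:local}(II) gives $\val(x)\ge p+\beta>\theta c$. Therefore $\cost(x)\le(1+1/\theta)\val(x)$.
\end{proof}

\begin{remark}
The single-item algorithm has no separate joint cost and always has $\beta\le c$. By Lemmas~\ref{lem:account} and~\ref{lem:ontime}, its ratio is at most $\max(2+\theta,1+1/\theta)$. Taking $\theta=(\sqrt5-1)/2$ recovers the single-item ratio $(3+\sqrt5)/2$ of~\cite{SSU}, which we do not improve.
\end{remark}

\section{Online JRP with Multiple Items}\label{sec:multi}

With several items, the refreshes must also pay for the joint costs. We describe the deterministic and randomized algorithms together. They use the following parameters, with $g=1/(R-2)$.
\begin{center}
\begin{tabular}{lccc}
 & $\theta$ & $R$ & $g$\\ \hline
deterministic & $\sqrt3-1$ & $2+\sqrt3$ & $1/\sqrt3$\\
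randomized & $1$ & $2+\sqrt2$ & $1/\sqrt2$\\
randomized, no holding costs & $0$ & $(3+\sqrt5)/2$ & $(1+\sqrt5)/2$
\end{tabular}
\end{center}
The analysis uses these relations:
\begin{align}
R&\ge2+\theta\quad\text{and}\quad R\ge(1+g)(1+\theta) &&\text{in all three rows},\label{eq:P1}\\
R&=(1+g)(1+1/\theta) &&\text{in the first two rows},\label{eq:P2}\\
R&=1+(1+g)(1+\theta) &&\text{in the first row}.\label{eq:P3}
\end{align}
For the first row, note that $(1+g)(1+\theta)=1+\sqrt3$. We use \eqref{eq:P2} only for refreshes with $\tau=e$. These do not occur without holding costs, since every refresh then empties $A_v$ and all expiry times are infinite.

\subsection{Algorithm}

\noindent\textbf{Triggering a Service:} The \emph{surplus backlog} at time $t$ is
\[
Z(t)=\sum_v\bigl(b_{A_v}(t)-c(v)\bigr)^+.
\]
A service starts when the surplus reaches $K$ or when the alarm rings. It first refreshes every item with positive surplus, so that afterwards $b_{A_v}(t)\le c(v)$ for all $v$.

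\smallskip
\noindent\textbf{Selecting Additional Refreshes:} For $\tau\ge t$, define
\[
m_v(t,\tau)=\sum_{\rho\in A_v}\bigl(b_\rho(\tau)-h_\rho(t)\bigr)^+.
\]
This measures how much the requests of $A_v$ lose if $v$ is next ordered at $\tau$ instead of now. It is continuous and nondecreasing in $\tau$, and $m_v(t,t)=b_{A_v}(t)$. The \emph{due time} of $v$ is
\[
\due(v)=\min\Bigl\{e(v),\ \sup\{\tau\ge t: m_v(t,\tau)\le c(v)\}\Bigr\}.
\]
It is finite exactly when $A_v\ne\emptyset$, and it is recomputed after each refresh of $v$. The \emph{price} of a refresh $x$ is
\[
\pi(x)=\bigl(\cost(x)-R\beta\bigr)^+,
\]
which the algorithm can compute before executing $x$.

\begin{algorithm}[ht]
\caption{Multiple-item Online JRP}\label{alg:main}
Initially the alarm time is $T=\infty$. Whenever $Z(t)=K$ or $t=T$, make a service as follows.
\begin{itemize}[leftmargin=*]
\item \textbf{Forced Phase.} Take all items with $b_{A_v}(t)>c(v)$, together with the alarm item if $t=T$. Call $\Refresh(v,t)$ once for each of them.
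\item \textbf{Speculative Phase.} Set $W=(R-2)K$. While some request is active, choose an item $v$ with the smallest due time, and let $x$ be the call $\Refresh(v,\due(v))$.
\begin{itemize}
\item If $\pi(x)\le W$, execute $x$ and subtract $\pi(x)$ from $W$.
\item Otherwise call $x$ \emph{critical}. The deterministic algorithm does not execute $x$. The randomized algorithm executes it with probability $W/\pi(x)$. In either case the phase ends.
\end{itemize}
\item \textbf{Alarm.} Set $T=\min_v\due(v)$. If $T<\infty$, choose an item attaining the minimum as the alarm item. The deterministic algorithm chooses the item of the critical refresh.
\end{itemize}
\end{algorithm}

Algorithm~\ref{alg:main} may set the alarm to the current time. Another service then follows at once, and we charge it its own joint cost.

\subsection{Notation}

Let the services occur at times $t_1\le\dots\le t_N$, and put $t_0=-\infty$ and $t_{N+1}=\infty$. Let $n_j$ be the number of services of $\OPT$ in $(t_j,t_{j+1}]$. Let $\mathcal F_j$ and $\mathcal S_j$ be the forced and speculative refreshes executed in service $j$, and let $T_j$ be the alarm time it sets. Put $\mathcal S_0=\emptyset$ and $T_0=\infty$.

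If $j<N$ and $t_{j+1}=T_j$, the forced refresh of the alarm item is the \emph{alarm refresh}. A refresh is \emph{scheduled} if it is speculative or an alarm refresh.

Each refresh $x$ belongs to $\mathcal S_j\cup\mathcal F_{j+1}$ for exactly one $j$, and then $\ell\le t_j\le t$. We split its quantity $B$ as $B=m+\eta$, where
\[
m=\sum_{\rho\in G}\bigl(b_\rho(\tau)-h_\rho(t_j)\bigr)^+,\qquad
\eta=\sum_{\rho\in G}\min\{h_\rho(t_j),b_\rho(\tau)\}.
\]
We call $x$ \emph{confirmed} if $\OPT$ makes no service in $(t_j,\tau]$.

\subsection{Challenges and a High-Level Description of the Analysis}

A speculative refresh anticipates a cost that $\OPT$ may never pay, because $\OPT$ can order the item before the target. We show that such a refresh loses at most its price, and that it gains at least $g$ times its price if it is confirmed. Now consider the period between two consecutive services.

If $\OPT$ makes a service in this period, its joint cost gives us $RK$. This covers the speculative budget $(R-2)K$, a surplus of at most $K$, and our next joint cost. If $\OPT$ makes no service and the surplus reaches $K$, then $\OPT$ also pays for that surplus, which again gives us $RK$.

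In the remaining case the alarm rings, and all the speculative refreshes are confirmed. Together with the critical refresh, their prices exceed $(R-2)K=K/g$, so their gains pay the next joint cost. This last case is tight for the deterministic parameters, because the critical item accumulates backlog while it waits for the alarm. The randomized algorithm spends its whole budget in expectation and needs no gain from an item that waits.

\subsection{Properties of the Algorithm}

\begin{lemma}\label{lem:inv}
Algorithm~\ref{alg:main} has the following properties.
\begin{enumerate}[label=\upshape(\Roman*),itemsep=0pt]
\item Every refresh is legal, and $Z(t)\le K$ at all times.
\item The targets considered in the Speculative Phase of service $j$ are nondecreasing and at most $T_j$.
\item Every refresh has $m\le c$. A scheduled refresh has $m=c$ or $\tau=e$.
\item Every request is satisfied, and there are at most as many refreshes, and services, as requests.
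\end{enumerate}
\end{lemma}

\begin{proof}
(I) Between services we have $t\le T\le e(v)$ for all $v$. A refresh with target $\tau\ge t$ sets $e(v)>\tau$. Hence $t\le e(v)$ always, and forced refreshes are legal. After the Forced Phase, $m_v(t,t)\le c(v)$ for all $v$. So $t\le\due(v)\le e(v)$, and speculative refreshes are legal. The surplus is zero after each service. It is continuous between services, since a request has no backlog cost on arrival. Thus it never exceeds $K$.

(II) After $\Refresh(v,\tau)$, each $\rho\in A_v$ has $D_\rho(t)>\tau$. So $m_v(t,\tau)=0$ and $e(v)>\tau$, and the new due time of $v$ is at least $\tau$. The other due times do not change.

(III) Let $x\in\mathcal S_j\cup\mathcal F_{j+1}$. If $j=0$, then $m=0$ and $x$ is not scheduled. For $j\ge1$, evaluate $A_v$, $m_v(t_j,\cdot)$ and $\due(v)$ just before $x$ if $x$ is speculative, and at the end of service $j$ if $x$ is forced. Then $\tau\le\due(v)$, with equality if $x$ is scheduled.

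We claim that $m=m_v(t_j,\tau)$. A request in $G\setminus A_v$ arrived after $t_j$, so it contributes zero to $m$. A request in $A_v\setminus G$ has $D_\rho(t_j)\ge D_\rho(t)>\tau$, so it contributes zero to $m_v(t_j,\tau)$. This proves the claim. Both assertions now follow from the definition of $\due(v)$ and the continuity of $m_v(t_j,\cdot)$.

(IV) We show that every core is nonempty. This is clear if $\beta>c$. If $\tau=e$, the core contains the previous blocker. Otherwise $x$ is scheduled and $\tau$ is the supremum in the definition of $\due(v)$, evaluated as in (III). Then some $\rho\in A_v$ has $D_\rho(t_j)\le\tau$, since otherwise $m_v(t_j,\cdot)$ would vanish slightly beyond $\tau$. This request lies in the core.

Each service contains a forced refresh, so both counts are bounded as stated. Finally, backlog costs are unbounded, so another service occurs whenever a request is active.
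\end{proof}

For piecewise linear costs, each virtual deadline, due time and trigger time is found by solving a monotone piecewise linear equation. Together with part (IV), this gives polynomial running time.

\subsection{Gains of the Refreshes}

\begin{lemma}\label{lem:confirmed}
A confirmed refresh $x$ has $\val(x)\ge B$. If $x$ is also scheduled, then
\[
\text{\upshape(a)}\ \ \val(x)\ge c+\eta,\qquad\text{or}\qquad
\text{\upshape(b)}\ \ \tau=e\ \text{ and }\ \val(x)\ge p+B>\theta c.
\]
In case {\upshape(b)}, $R\val(x)\ge(1+g)(c+p+B)$.
\end{lemma}

\begin{proof}
Suppose $\OPT$ orders $v$ in $(\ell,t_j]$. Lemma~\ref{lem:local}(III) with $u=t_j$ gives $\val(x)\ge c+\eta\ge m+\eta=B$.

Otherwise $\OPT$ does not order $v$ in $(\ell,\tau]$, and Lemma~\ref{lem:local}(II) gives $\val(x)\ge B=m+\eta$. If $x$ is scheduled, then $m=c$ or $\tau=e$. The first possibility gives (a). The second gives (b), again by Lemma~\ref{lem:local}(II).

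In case (b) we have $c+p+B\le(1+1/\theta)\val(x)$, so the last claim follows from \eqref{eq:P2}.
\end{proof}

\begin{lemma}[Speculative refreshes]\label{lem:spec}
Every $x\in\mathcal S_j$ has $\gain(x)\ge-\pi(x)$. If $x$ is confirmed, then $\gain(x)\ge g\,\pi(x)$.
\end{lemma}

\begin{proof}
Since $x$ follows the Forced Phase, $\beta\le c$. Lemma~\ref{lem:local}(I) gives $\gain(x)\ge R\beta-\cost(x)\ge-\pi(x)$.

Now let $x$ be confirmed. Here $t=t_j$, so \eqref{eq:virtual} gives $\eta=h_G(t)$, and $\cost(x)=c+p+\beta+\eta$. Also $\beta=m_v(t,t)\le m_v(t,\tau)=m$. We show that $\cost(x)+g\pi(x)\le R\val(x)$ in each case of Lemma~\ref{lem:confirmed}.

In case (b), this follows from $\pi(x)\le\cost(x)\le c+p+B$.

In case (a) with $\pi(x)=0$, we have $\cost(x)\le(2+\theta)c+\eta\le R\val(x)$ by \eqref{eq:P1}.

In case (a) with $\pi(x)>0$, the identity $1+g-gR=-g$ and \eqref{eq:P1} give
\[
\cost(x)+g\pi(x)=(1+g)(c+p+\eta)-g\beta\le(1+g)(1+\theta)(c+\eta)\le R\val(x).\qedhere
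\]
\end{proof}

\begin{lemma}[Forced refreshes]\label{lem:forced}
Let $x\in\mathcal F_{j+1}$ and $z=(\beta-c)^+$. Then $\gain(x)\ge-z$. If $n_j=0$, then $\gain(x)\ge(R-1)z$.
\end{lemma}

\begin{proof}
Either $\beta>c$ or $x$ is the alarm refresh. In the latter case, Lemma~\ref{lem:inv}(III) gives $\beta=B\ge m=c$ or $t=e$. So Lemma~\ref{lem:ontime} proves the first claim, and also the second when $z=0$.

If $n_j=0$ and $z>0$, then $x$ is confirmed, so $\val(x)\ge B=c+z$. Since $\cost(x)\le(2+\theta)c+z$, the claim follows from \eqref{eq:P1}.
\end{proof}

\begin{lemma}[The alarm refresh]\label{lem:alarm}
In the deterministic algorithm, suppose that $j<N$, $t_{j+1}=T_j$ and $n_j=0$. Let $x'$ be the critical refresh declined in service $j$, and let $x\in\mathcal F_{j+1}$ be the alarm refresh. Then $\gain(x)\ge g\,\pi(x')$.
\end{lemma}

\begin{proof}
The refreshes $x$ and $x'$ have the same item, the same target $\tau=T_j$, and the same previous reserve. Let $G'$ be the core that $x'$ would have had. Each $\rho\in G'$ has $D_\rho(t_{j+1})\le D_\rho(t_j)\le\tau$. Hence $\rho\in G$, and by \eqref{eq:virtual} it contributes exactly $h_\rho(t_j)$ to the quantity $\eta$ of $x$. Therefore
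\[
\pi(x')\le c+p+h_{G'}(t_j)\le c+p+\eta,\qquad \cost(x)=c+p+B.
\]
The refresh $x$ is scheduled and confirmed, so Lemma~\ref{lem:confirmed} applies. In case (b), the claim follows from $\eta\le B$. In case (a), we use $B\le\val(x)$ and \eqref{eq:P3}:
\[
\cost(x)+g\pi(x')\le B+(1+g)(c+p+\eta)\le\bigl(1+(1+g)(1+\theta)\bigr)\val(x)=R\val(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

Extend $\gain$ and $\pi$ to sets of refreshes by summation. For either algorithm, define
\[
\Gamma_j=RKn_j+\gain(\mathcal F_{j+1})-K\quad(0\le j<N),\qquad \Gamma_N=RKn_N,
\]
and let $\Delta_j=\Gamma_j+\gain(\mathcal S_j)$. Lemma~\ref{lem:account} states that
\begin{equation}\label{eq:sum}
R\cdot\OPT-\ALG\ge\sum_{j=0}^N\Delta_j.
\end{equation}
Call $j$ \emph{funded} if $n_j\ge1$, or if $j<N$ and the surplus equals $K$ when service $j+1$ starts.

\begin{lemma}\label{lem:funded}
Every $j$ has $\Gamma_j\ge-K$. If $j$ is funded, then $\Gamma_j\ge(R-2)K$.
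\end{lemma}

\begin{proof}
The case $j=N$ is immediate. For $j<N$, let $Z\le K$ be the surplus when service $j+1$ starts. It is the sum of the amounts $z$ of Lemma~\ref{lem:forced} over $\mathcal F_{j+1}$. If $n_j\ge1$, then $\Gamma_j\ge RK-Z-K\ge(R-2)K$. If $n_j=0$, then $\Gamma_j\ge(R-1)Z-K$. This bound is at least $-K$, and it equals $(R-2)K$ when $Z=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By \eqref{eq:sum}, it suffices to show that $\Delta_j\ge0$ for every $j$. There are three cases.
\begin{itemize}
\item \textbf{$j$ is funded.} Lemma~\ref{lem:spec} gives $\gain(\mathcal S_j)\ge-\pi(\mathcal S_j)\ge-(R-2)K$. Lemma~\ref{lem:funded} then gives $\Delta_j\ge0$.

\item \textbf{$j$ is not funded and $j=N$.} Then $\OPT$ makes no service after $t_N$. All refreshes in $\mathcal S_N$ are confirmed, so $\Delta_N\ge0$ by Lemma~\ref{lem:spec}.

\item \textbf{$j$ is not funded and $j<N$.} Then $n_j=0$ and $t_{j+1}=T_j<\infty$. So service $j$ declined a critical refresh $x'$, and $\pi(\mathcal S_j)+\pi(x')>(R-2)K$. By Lemma~\ref{lem:inv}(II), all refreshes in $\mathcal S_j$ are confirmed. By Lemma~\ref{lem:forced}, all refreshes in $\mathcal F_{j+1}$ have nonnegative gain. Lemmas~\ref{lem:spec} and~\ref{lem:alarm} now give
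\[
\Delta_j\ge g\,\pi(\mathcal S_j)+g\,\pi(x')-K>g(R-2)K-K=0.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rand}}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The instance and the schedule $\OPT$ do not depend on the coins. Put $\Delta_j=0$ for $j>N$. Since $N$ is at most the number of requests, it suffices to show that $\mathbb E[\Delta_j]\ge0$ for every $j$.

Condition on the execution up to the moment when service $j$ finds a critical refresh or runs out of active requests. If $j=0$ or there is no critical refresh, then $T_j=\infty$ and $\pi(\mathcal S_j)\le(R-2)K$. Only the first two cases in the proof of Theorem~\ref{thm:det} can occur. They do not use \eqref{eq:P3}, so $\Delta_j\ge0$.

Otherwise, let $\tau^*$ be the target of the critical refresh. It is determined before the coin is flipped. By the choice of the probability,
\[
\mathbb E[\pi(\mathcal S_j)]=(R-2)K.
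\]
The conditioning also determines which of the following two cases holds.
\begin{itemize}
\item \textbf{$\OPT$ makes a service in $(t_j,\tau^*]$.} Then either $n_j\ge1$, or $t_{j+1}<\tau^*\le T_j$ and the surplus triggered service $j+1$. So $j$ is funded for every outcome of the coins. Lemmas~\ref{lem:spec} and~\ref{lem:funded} give $\mathbb E[\Delta_j]\ge(R-2)K-\mathbb E[\pi(\mathcal S_j)]=0$.

\item \textbf{$\OPT$ makes no service in $(t_j,\tau^*]$.} By Lemma~\ref{lem:inv}(II), all refreshes in $\mathcal S_j$ are confirmed. Lemmas~\ref{lem:spec} and~\ref{lem:funded} give $\mathbb E[\Delta_j]\ge g\,\mathbb E[\pi(\mathcal S_j)]-K=0$.
\end{itemize}
The second and third rows of parameters give the two stated ratios.
\end{proof}

\section{Conclusion}

The optimal deterministic ratio for Online JRP with request-dependent holding and backlog costs lies between $2.85$ and $2+\sqrt3$. For one item, it lies between $1+\sqrt2$ and the bound $(3+\sqrt5)/2$ of~\cite{SSU}. Both gaps remain open. We also do not know whether a deterministic algorithm can beat $3$ without holding costs, as our randomized algorithm does. A further question is whether refreshes can be combined with the methods of~\cite{ACKPZ} to handle holding costs in deeper trees.

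\appendix
\section{Lower Bounds}\label{app:lower}

We prove Theorem~\ref{thm:lower}. Fix a deterministic algorithm. An adversary builds the instance adaptively and chooses its own schedule in hindsight. A request has \emph{ramp} $[x,y]$ if its deadline is $x$ and its backlog cost grows linearly from $x$ on, reaching $10$ at $y$. In both constructions $K=1$ and $n$ is a large integer.

\subsection{Single-Item Case}

Let the item cost be $0$. Put $R=1+\sqrt2$ and $q=R-2=1/R$. The adversary plays $n$ rounds. It maintains two bounded open intervals $I$ and $J$ of future times, with $I$ before $J$.

A round starts at a time $s\in I$, when the following requests arrive:
\begin{itemize}[itemsep=0pt]
\item a request $\rho$ with no holding cost and a ramp inside $I$, after $s$;
\item $n$ \emph{ladder} requests, each with holding cost $q/n$ before $\inf J$ and zero from then on. They have disjoint ramps $[x_1,y_1],\dots,[x_n,y_n]$, in this order, in the right half of $J$.
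\end{itemize}
Let $t$ be the time at which the algorithm satisfies $\rho$, or the end of its ramp if that is earlier. Let $k$ be the length of the longest prefix of the ladder satisfied by time $t$. Put $\omega=b_\rho(t)$ and $w=kq/n$. The algorithm pays at least $\min(10,1+\omega+w)$ for this round.

\smallskip
\noindent\textbf{Case 1: $1+\omega+w\ge R\min(1,\omega)$.} If $\omega\ge1$, the adversary satisfies $\rho$ at time $s$, at cost $1$. Otherwise it postpones $\rho$ to its next service. The new $I$ is a subinterval $(t,t+\delta)$ of $I$ on which $b_\rho\le\omega+1/n$. The new $J$ is the left half of $J$. The adversary's next service will lie in the new $I$, so it pays at most $\min(1,\omega)+1/n$ for this round.

\smallskip
\noindent\textbf{Case 2: $1+\omega+w<R\min(1,\omega)$.} Then $\omega<10$, so the algorithm satisfied $\rho$ at $t$. Moreover, $1+w<(R-1)\min(1,\omega)$. Hence $w<q$, so $k<n$, and $\omega>(1+w)/(R-1)$.

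At time $s$ the adversary satisfies $\rho$, all postponed requests, and the first $k+1$ ladder requests. Its cost for the round is $1+w+q/n$. It releases nothing until time $y_{k+1}$ has passed. By then the algorithm has made another service or incurred backlog cost $10$. So the algorithm's cost for the round is at least
\[
2+\omega+w\ \ge\ 1+\frac{R}{R-1}(1+w)\ \ge\ R(1+w).
\]
The last step uses $R-\frac{R}{R-1}=\frac1{R-1}$ and $1+w\le R-1$. The new $I$ and $J$ are chosen inside $(y_{k+1},x_{k+2})$, where $x_{n+1}=\sup J$.

\smallskip
After each round, every ladder request that the adversary has not satisfied has zero cost throughout $J$. After round $n$, the adversary finishes with one service in $I$ and one in $J$. The costs attributed to the algorithm in different rounds are distinct. Therefore $\OPT\le\ALG/R+3$ and $\ALG\ge n$. Letting $n\to\infty$ proves the bound.\qed

\subsection{Multi-Item Case}

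The rounds below adapt the game that Bienkowski et al.~\cite{BBCJNS} used for the bound $2.754$. We add requests that make the algorithm pay a holding cost for each item used in that game. Put
\[
R=2.85,\quad c=R-2,\quad q=c/R,\quad \sigma=\frac1{R-1},\quad S=R-1-\sigma<1.31.
\]
There is one item $v_0$ of cost $0$, and there are $n$ items of cost $c$.

\paragraph{Epochs.} At time $0$, each item of cost $c$ receives one \emph{advance request} for each $k=1,\dots,n$. The $k$th has holding cost $q$ before time $3k$, no holding cost from then on, and ramp $[3k+1,3k+2]$. The adversary orders all items at time $0$.

Epoch $k$ is the interval $[3k,3k+2]$. An item is initially \emph{available} in this epoch if the algorithm satisfied its $k$th advance request before time $3k$, and so paid $q$. For every other item of cost $c$, the algorithm pays at least $c$: it orders the item during the epoch or incurs backlog cost $10$. The adversary satisfies the $k$th advance requests of these other items at time $0$, paying $q=c/R$ for each.

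The adversary plays rounds inside an open interval $I$, initially $(3k,3k+1)$. It stops when no item is available or $n^2$ rounds have been played. It then makes a final service in the current $I$, ordering $v_0$ and all items still available.

\paragraph{Rounds.} Let $v_1,\dots,v_r$ be the available items. At a time $s\in I$, requests $\rho_0,\dots,\rho_r$ arrive for $v_0,\dots,v_r$. They have no holding costs, and they have disjoint ramps, in this order, inside $I$ and after $s$.

Step $i$ of the round ends when the algorithm satisfies $\rho_i$, or at the end of its ramp if that is earlier. Let $\omega$ be the backlog cost of $\rho_i$ at that time. The step is:
\begin{itemize}[itemsep=0pt]
\item \emph{wasteful} if $\omega=10$ or a later request of the round has been satisfied by that time;
\item \emph{hasty} if it is not wasteful and $\omega<\sigma$ (for $i=0$) or $\omega<\sigma^2$ (for $i\ge1$);
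\item \emph{regular} otherwise.
\end{itemize}
The round ends after its first step that is not regular, or after step $r$. If this happens at time $t$, the new $I$ is a subinterval $(t,t+\delta)$ of $I$ on which the total backlog cost of $\rho_0,\dots,\rho_r$ grows by at most $n^{-2}$.

To \emph{consume} an item, the adversary orders it at time $s$ and satisfies all its requests of this epoch, including the advance request, which is free at that time. A consumed item is no longer available. Any request of the round that the adversary does not satisfy at $s$ is \emph{postponed} to its next order of that item, which lies in the new $I$. For a postponed request we count the backlog cost at time $t$. This is zero for requests whose step was not reached. The uncounted backlog is at most $1$ per epoch.

Let $\Phi$ be $R$ times the adversary's cost for a round, minus the algorithm's cost for it, minus $q$ for each consumed item. We bound $\Phi$ step by step.
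\begin{itemize}
\item \textbf{Step $0$ is not regular.} The adversary pays $\min(1,\omega)$, by satisfying $\rho_0$ at $s$ or postponing it. If the step is hasty, the algorithm pays at least $1+\omega\ge R\omega$. If it is wasteful, the algorithm pays at least $\min(10,1+c+\omega)\ge R\min(1,\omega)$. So $\Phi\le0$.

\item \textbf{Step $0$ is regular.} The adversary makes a service at $s$ and satisfies $\rho_0$. The step contributes at most $R-1-\sigma=S$.

\item \textbf{Step $i\ge1$ is regular.} The adversary consumes $v_i$. The step contributes at most $Rc-q-(1+c+\sigma^2)<-0.01$.

\item \textbf{Step $i\ge1$ is hasty.} The adversary postpones $\rho_i$. The step contributes at most $(R-1)\sigma^2-(1+c)=-S$.

\item \textbf{Step $i\ge1$ is wasteful.} The algorithm pays at least $\min(10,1+2c+\omega)$. If $\omega\le0.74$, the adversary postpones $\rho_i$, and the step contributes at most $1.85\cdot0.74-2.7<-1.33$. Otherwise it consumes $v_i$, and the step contributes at most $Rc-q-3.44<-1.31$. Both bounds are below $-S$.
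\end{itemize}
Hence $\Phi\le0$ unless every step is regular. In that case $\Phi\le S$ and all available items are consumed, so the round is the last of its epoch.

\paragraph{Total cost.} Let $C$ be the algorithm's cost for an epoch, counting its services in the epoch, the requests of the rounds, and the $k$th advance requests. Each item of cost $c$ contributes at least $q$, so $C\ge nq$.

The adversary's final service costs $1$ if no item is available. Otherwise it costs at most $1+n$, and the $n^2$ rounds give $C\ge n^2$. In both cases it costs at most $1+C/n$. The adversary's cost $C^*$ for the epoch therefore satisfies
\[
R\,C^*\le C+S+R\,(2+C/n)=\bigl(1+O(1/n)\bigr)C.
\]
Its service at time $0$ costs $1+nc$, while $\ALG\ge n^2q$. Summing over the epochs gives $R\cdot\OPT\le(1+O(1/n))\,\ALG$. Letting $n\to\infty$ completes the proof of Theorem~\ref{thm:lower}.\qed

\end{document}
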